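\documentclass[12pt,a4paper]{amsart}

\usepackage[text={420pt,650pt},centering]{geometry}
\usepackage{esint,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Px}{\mathsf{P}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\ahom}{\overline{\mathbf{a}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Ahom}{\overline{\mathbf{A}}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ep}{\varepsilon}
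\newcommand{\cu}{\square}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Lipschitz regularity without mixing]{Lipschitz regularity for quasilinear elliptic equations without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the large-scale Lipschitz estimate for uniformly monotone quasilinear equations in every stationary ergodic medium, with no mixing assumption, provided that the nonlinearity is $C^1$ in the gradient. If it is $C^{1,\alpha}$, the estimate also holds for differences of solutions. In the plane no differentiability is needed, and a deterministic statement is true: all solutions of bounded energy have their gradients dominated by one $L^2$ function. In contrast, in dimensions $d\geq 10$ we construct a limit-periodic equation, whose nonlinearity is Lipschitz and everywhere differentiable, for which the estimate fails.
\end{abstract}

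\maketitle

\section{Introduction}

\subsection{Informal summary of the main results}
This paper concerns the equation
\begin{equation}\label{e.pde}
-\nabla\cdot \a(\nabla u(x),x)=0,
\end{equation}
where $\a$ is uniformly monotone and Lipschitz in its first argument and is a stationary random field in its second. Armstrong and Mourrat~\cite{AM} proved that, if the law of $\a$ is mixing at an algebraic rate, then for each $M\geq1$ there is a finite random radius $\X$ such that every solution in a ball $B_R$ satisfies
\begin{equation}\label{e.introlip}
\fint_{B_R}|\nabla u|^2\leq M^2
\quad\Longrightarrow\quad
\fint_{B_r}|\nabla u|^2\leq CM^2\quad\text{for all } r\in[\X,R].
\end{equation}
For linear equations, Gloria, Neukamm and Otto~\cite{GNO} showed that ergodicity is enough. For nonlinear equations, all published proofs known to us use a rate of homogenization. We ask whether the rate is really needed, and find that the answer depends on the continuity of $D_p\a$.

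\begin{itemize}
\item If $\a(\cdot,x)$ is $C^1$, then \eqref{e.introlip} holds in every stationary ergodic medium and in every dimension. If $D_p\a(\cdot,x)$ is H\"older continuous, the Lipschitz estimate holds for differences of solutions as well (Theorem~\ref{t.lip}).
\item If $d=2$, then \eqref{e.introlip} holds in every stationary ergodic medium, with no differentiability. The proof gives a pointwise bound which is valid for arbitrary measurable coefficients (Theorem~\ref{t.plane}).
\item If $d\geq10$, then \eqref{e.introlip} can fail in an ergodic medium, even when $\a(\cdot,x)$ is differentiable everywhere and smooth outside one line (Theorem~\ref{t.counter}). Thus mixing cannot be replaced by ergodicity in the generality of~\cite{AM}.
\end{itemize}

\subsection{Motivation and previous works}
Large-scale regularity began with the work of Avellaneda and Lin~\cite{AL} on periodic linear systems. Moser and Struwe~\cite{MS} studied the nonlinear periodic case. The first Lipschitz estimate in random media is due to Armstrong and Smart~\cite{AS}, for convex functionals with a finite range of dependence. It was extended to monotone operators and weaker mixing conditions in~\cite{AM}, and to almost periodic linear systems with a quantitative modulus in~\cite{ASh}; see also~\cite{AKM}. Armstrong, Ferguson and Kuusi~\cite{AFK} proved the estimate for differences of solutions, assuming a finite range of dependence and a $C^{2,\alpha}$ Lagrangian. Estimates for differences and for linearized equations underlie the optimal error bounds of Fischer and Neukamm~\cite{FN} and Clozeau and Gloria~\cite{CG}, which assume functional inequalities for the law.

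The role of the rate in~\cite{AS,AM} is the following. At each dyadic scale, the slope of a solution may change by as much as the homogenization error at that scale, so these errors must be summable. The argument of~\cite{GNO} avoids this by comparing solutions with correctors instead of affine functions. It succeeds because $d$ correctors span all the others, so the ergodic theorem is used only finitely many times. A nonlinear equation has uncountably many correctors, and the ergodic theorem controls each one above a scale which depends on its slope. The statement \eqref{e.introlip} covers all solutions, including those chosen after looking at the medium, and such a solution might drift along exceptional slopes. Theorem~\ref{t.counter} shows that this can happen, and Theorems~\ref{t.lip} and~\ref{t.plane} identify two mechanisms which prevent it.

\subsection{An overview of the approach}
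To prove Theorem~\ref{t.lip}, we do not add up errors. We surround each corrector by a sphere of exact solutions and show that no other solution can cross this sphere as the scale decreases. There are two points to establish.

The first is that the sphere stays in place. The averages over nested cubes of the gradient and of the energy density of a difference of solutions are both martingales. On cubes where the linearized equation has homogenized, the second is nearly a fixed quadratic function of the first. This forces the first to have small quadratic variation, and hence high moments. Kolmogorov's criterion then controls the whole sphere at once. The second point is that a nearly affine difference of solutions stays nearly affine at smaller scales, so its slope never vanishes. A topological degree is therefore preserved, and it keeps the solution inside the sphere.

In the plane, quasiconformal mappings give the second point without linearization, and second moments suffice for the first because the sphere is a circle. For the counterexample, we build finitely many div-curl pairs which are pairwise uniformly monotone, by a sequence of laminations organized as an elimination tournament. At most points in space, the winner has travelled very far along a thin tube of slopes. The equation is then fitted to these pairs.

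Several tools are borrowed. Linearization around correctors is used in~\cite{AFK,FN}. The persistence of flatness is a cone condition in the spirit of inertial manifold theory~\cite{MPS}. The moment bound is a good-$\lambda$ inequality as in~\cite{BG}. The use of Kolmogorov's criterion, and its possible failure, have parallels for stochastic flows~\cite{LS}. Families of solutions with quasiconformal differences appear in~\cite{AN,ACFJ}, and bounds valid at most points for arbitrary linear coefficients appear in~\cite{CGO}. We use laminates as in~\cite{MSv,Fa}, and the device of constructing the solution before the equation as in~\cite{MoS}.

\subsection{Statement of hypotheses and main results}
Fix $d\geq2$, $\Lambda\geq1$ and $K_0\geq0$. Let $\Omega$ be the set of maps $\a:\Rd\times\Rd\to\Rd$ which are measurable in $x$ and satisfy $|\a(0,x)|\leq K_0$ and
\begin{equation}\label{e.mono}
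\begin{aligned}
(\a(p,x)-\a(p',x))\cdot(p-p')&\geq\Lambda^{-1}|p-p'|^2,\\
|\a(p,x)-\a(p',x)|&\leq\Lambda|p-p'|.
\end{aligned}
\end{equation}
It carries the $\sigma$-algebra generated by the maps $\a\mapsto\int\a(p,x)\varphi(x)\,dx$, for $p\in\Rd$ and $\varphi\in C_c^\infty(\Rd)$. Our only probabilistic assumption is that $\P$ is a probability measure on $\Omega$ which is \emph{stationary and ergodic} under translations by $\Zd$. A \emph{solution} in $U$ is a weak solution $u\in H^1(U)$ of \eqref{e.pde}. We write
\[
\|h\|_U:=\Big(\fint_U|h|^2\Big)^{1/2},\qquad \cu:=[0,1)^d .
\]

\begin{theorem}[Lipschitz regularity in ergodic media]\label{t.lip}
Assume that, almost surely, $\a(\cdot,x)$ is $C^1$ for almost every $x$. There exist $C(d,\Lambda)<\infty$ and, for each $M\geq\max\{K_0,1\}$, an almost surely finite random variable $\X_M$ with the following property. If $\X_M\leq r\leq R$ and $u$ is a solution in $B_R$ with $\|\nabla u\|_{B_R}\leq M$, then
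\begin{equation}\label{e.lip}
\|\nabla u\|_{B_r}\leq CM .
\end{equation}
Assume in addition that there are constants $\alpha\in(0,1]$ and $H>0$ such that, almost surely,
\begin{equation}\label{e.holder}
|D_p\a(p,x)-D_p\a(p',x)|\leq H|p-p'|^\alpha\quad\text{for all $p,p'$ and a.e.\ $x$.}
\end{equation}
Then any two such solutions $u,u'$ satisfy, for some $C'(d,\Lambda,\alpha,H,M)<\infty$,
\begin{equation}\label{e.lipdiff}
\|\nabla u-\nabla u'\|_{B_r}\leq C'\|\nabla u-\nabla u'\|_{B_R}.
\end{equation}
\end{theorem}

\begin{theorem}[The planar case]\label{t.plane}
Let $d=2$ and $M\geq\max\{K_0,1\}$.
\begin{enumerate}
\item[(i)] For every $\a\in\Omega$ there is a function $G$ with $\|G\|_{B_{1/2}}\leq C(\Lambda)M$ such that every solution $u$ in $B_1$ with $\|\nabla u\|_{B_1}\leq M$ satisfies $|\nabla u|\leq G$ almost everywhere in $B_{1/2}$.
\item[(ii)] The conclusion \eqref{e.lip} holds for every stationary ergodic $\P$, without the $C^1$ assumption.
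\end{enumerate}
\end{theorem}

\begin{theorem}[Failure without continuous differentiability]\label{t.counter}
Let $d\geq10$ and $K_0=0$. There exist $\Lambda<\infty$ and a stationary ergodic $\P$ such that the following hold almost surely.
\begin{enumerate}
\item[(i)] The field $\a(p,x)-p$ is a uniform limit of smooth fields which are periodic in $x$. For every $x$, the map $\a(\cdot,x)$ is differentiable on $\Rd$ and smooth outside the line $\R e_d$.
\item[(ii)] For every sufficiently large $j$ there is an entire solution $u_j$ with
\[
\limsup_{R\to\infty}\|\nabla u_j\|_{B_R}\leq\Lambda^{1/2}
\qquad\text{and}\qquad |\nabla u_j|\geq j\ \text{ in } B_j .
\]
\end{enumerate}
In particular, \eqref{e.lip} fails for $M=2\Lambda^{1/2}$ and every choice of finite random variables $C$ and $\X_M$.
\end{theorem}

\begin{remark}
The only scalar tool in the proof of Theorem~\ref{t.lip} is the interior estimate \eqref{e.degiorgi} for the homogenized equation. The theorem therefore holds for monotone systems whose homogenized system satisfies this estimate. The same proviso is made in~\cite{AM}.
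\end{remark}

\begin{remark}
We do not know whether \eqref{e.lip} holds under ergodicity alone for merely Lipschitz nonlinearities when $3\leq d\leq9$. We do not claim that the field in Theorem~\ref{t.counter} is the gradient of a Lagrangian. Unlike~\cite{AM}, we consider no right-hand side and give no moment bounds on $\X_M$.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{s.structure} reduces Theorem~\ref{t.lip} to a stability property of a single corrector, which is proved in Section~\ref{s.stability}. Theorems~\ref{t.plane} and~\ref{t.counter} are proved in Sections~\ref{s.plane} and~\ref{s.counter}. Unless stated otherwise, $C$ and $c$ denote positive constants which depend only on $(d,\Lambda)$.

\section{Lipschitz regularity: structure of the proof of Theorem~\ref{t.lip}}\label{s.structure}

\subsection{Two ingredients}
The first ingredient is the classical qualitative theory, for which we refer to~\cite{DM,JKO,Pan}.

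For each $p\in\Rd$ there is a \emph{corrector} $w_p$. It is an entire solution with stationary gradient, such that $\E\int_\cu|\nabla w_p|^2<\infty$ and $\E\int_\cu\nabla w_p=p$. Set $\ahom(p):=\E\int_\cu\a(\nabla w_p,x)\,dx$. The identity $\E\int_\cu\nabla w_p\cdot\a(\nabla w_{p'},x)\,dx=p\cdot\ahom(p')$ gives
\begin{equation}\label{e.corr}
\E\int_\cu|\nabla w_p-\nabla w_{p'}|^2\leq\Lambda^4|p-p'|^2,
\qquad
\E\int_\cu|\nabla w_0|^2\leq\Lambda^2K_0^2,
\end{equation}
and shows that $\ahom$ satisfies \eqref{e.mono} with $\Lambda^3$ in place of $\Lambda$. We use the following facts.
\begin{enumerate}
\item[(Q1)] For each $p$, almost surely, the gradient and the flux of $w_p$, evaluated at $Rx$, converge weakly in $L^2_{\rm loc}$ to $p$ and $\ahom(p)$ as $R\to\infty$.
\item[(Q2)] Almost surely, the following holds. If $R_k\to\infty$ and $u_k$ are solutions in $B_{R_k}$ with $\|\nabla u_k\|_{B_{R_k}}$ bounded, then a subsequence of $R_k^{-1}u_k(R_k\cdot)$ converges, modulo constants and weakly in $H^1(B_1)$, to a solution $\overline u$ of $\nabla\cdot\ahom(\nabla\overline u)=0$.
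\item[(Q3)] If $\A$ is a stationary ergodic, uniformly elliptic matrix field, then almost surely $\A(R\,\cdot)$ $H$-converges on every bounded domain to a deterministic constant matrix $\Ahom$.
\end{enumerate}
The De Giorgi--Nash theorem, applied to difference quotients, gives $\beta(d,\Lambda)>0$ and $C_*(d,\Lambda)$ such that solutions of the homogenized equation satisfy
\begin{equation}\label{e.degiorgi}
\sup_{B_{1/2}}|\nabla\overline u|+[\nabla\overline u]_{C^{0,\beta}(B_{1/2})}\leq C_*\|\nabla\overline u\|_{B_1}.
\end{equation}
We also use the Caccioppoli and Meyers estimates; see~\cite{Giu} and~\cite[Appendix~B]{AM}. Conditions which quantify over all solutions can be tested on countably many radii and boundary data, up to harmless changes of constants, so we do not discuss their measurability.

The second ingredient is the core of the proof. It says that a solution which is close to a given corrector at one large scale stays close to it at all smaller scales.

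\begin{proposition}[Stability of correctors]\label{p.stability}
Assume the $C^1$ hypothesis of Theorem~\ref{t.lip}. Fix $p_0\in\Rd$ and $\tau>0$. There exist a constant $t_0>0$ and an almost surely finite random variable $\Y$ such that, if $\Y\leq r\leq R$ and $u$ is a solution in $B_R$, then
\begin{equation}\label{e.stab}
\|\nabla u-\nabla w_{p_0}\|_{B_R}\leq t_0
\quad\Longrightarrow\quad
\|\nabla u-\nabla w_{p_0}\|_{B_r}\leq\tau .
\end{equation}
Under \eqref{e.holder}, the constant $t_0$ can be chosen to depend only on $(d,\Lambda,\alpha,H,\tau)$, and any two solutions satisfying the hypothesis of \eqref{e.stab} satisfy \eqref{e.lipdiff} with a constant depending only on $(d,\Lambda,\alpha)$.
\end{proposition}

\subsection{Proof of Theorem~\ref{t.lip}}
\begin{proof}
\emph{Step 1.} We select finitely many correctors. Let $C_1$ be the constant in the Caccioppoli inequality for the difference $v$ of two solutions,
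\[
\|\nabla v\|_{B_s}\leq C_1s^{-1}\inf_{c\in\R}\|v-c\|_{B_{2s}} .
\]
Let $t(p)$ be the constant given by Proposition~\ref{p.stability} for $p_0=p$ and $\tau=M$. Cover $\{|p|\leq C_*M\}$ by finitely many balls with centers $p_i$ in this set and radii $t_i/(8C_1)$, where $t_i:=t(p_i)$. Put $t_*:=\min_it_i$, and fix $\theta\in(0,\frac14]$ with $2C_1C_*M(2\theta)^\beta\leq t_*/8$.

\smallskip
\emph{Step 2.} We claim that, almost surely, for all large $R$, every solution with $\|\nabla u\|_{B_R}\leq M$ satisfies \eqref{e.lip} for $r\in[\theta R,R]$, and
\begin{equation}\label{e.entry}
\|\nabla u-\nabla w_{p_i}\|_{B_{\theta R}}\leq t_i/2\quad\text{for some } i.
\end{equation}
Fix $\delta>0$. By (Q2), for all large $R$ the function $R^{-1}u(R\,\cdot)$ is within $\delta$, in $L^2(B_1)$ modulo constants, of a homogenized solution $\overline u$ with $\|\nabla\overline u\|_{B_1}\leq M$. By (Q1), each $R^{-1}w_{p_i}(R\,\cdot)$ is within $\delta$ of $p_i\cdot x$ in the same sense. By \eqref{e.degiorgi}, we may choose $i$ with $|\nabla\overline u(0)-p_i|\leq t_i/(8C_1)$. The Caccioppoli inequality and \eqref{e.degiorgi} then give
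\[
\|\nabla u-\nabla w_{p_i}\|_{B_{\theta R}}\leq \frac{t_i}4+\frac{t_*}8+C\theta^{-1-d/2}\delta .
\]
Similarly, $\|\nabla u\|_{B_r}\leq C(K_0+M+\theta^{-1-d/2}\delta)$ for $r\in[\theta R,R/4]$. The case $r\geq R/4$ is trivial. The claim follows by taking $\delta$ small.

\smallskip
\emph{Step 3.} By the ergodic theorem and \eqref{e.corr}, $\|\nabla w_{p_i}\|_{B_r}\leq CM$ for all $i$ and all large $r$. Together with \eqref{e.entry} and Proposition~\ref{p.stability}, this gives \eqref{e.lip} for all large $r\leq\theta R$. We let $\X_M$ be the largest of the finitely many random thresholds used.

Now assume \eqref{e.holder}, so that $t_*$ and $\theta$ depend only on $(d,\Lambda,\alpha,H,M)$. If $\|\nabla u-\nabla u'\|_{B_R}\geq\theta^{d/2}t_*/2$, then \eqref{e.lipdiff} follows from \eqref{e.lip}. Otherwise, by \eqref{e.entry}, both $\nabla u$ and $\nabla u'$ are within $t_i$ of $\nabla w_{p_i}$ in $B_{\theta R}$. The last part of Proposition~\ref{p.stability} gives \eqref{e.lipdiff} for $r\leq\theta R$, and the case $r\geq\theta R$ is trivial.
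\end{proof}

\section{The proof of Proposition~\ref{p.stability}}\label{s.stability}

\subsection{Notation for cubes}
Cubes are half-open, with sides parallel to the axes and vertices in $\Zd$. The concentric dilate of $Q$ by a factor $s$ is $sQ$. The \emph{children} of $Q$ are the $b^d$ congruent cubes which partition it, where $b$ is fixed in Lemma~\ref{l.step}. If $Q$ has side $\ell$ and $v\in H^1(2Q)$, we define the slope and the excess
\[
f_Q(v):=\fint_Q\nabla v,\qquad
D_Q(v):=\ell^{-1}\inf_{c\in\R}\|v-c-f_Q(v)\cdot x\|_{2Q}.
\]
By the Poincar\'e inequality, there is $c_0(d)\in(0,1]$ such that
\begin{equation}\label{e.c0}
|f_Q(v)|+D_Q(v)\leq(2c_0)^{-1}\|\nabla v\|_{2Q}.
\end{equation}

All matrix fields below satisfy $\xi\cdot\A\xi\geq\Lambda^{-3}\max\{|\xi|^2,|\A\xi|^2\}$. On the set of such fields in $2\cu$, $H$-convergence is induced by a compact metric~\cite{Tar}. We fix such a metric and denote by $\mathsf d_Q$ its transport to $2Q$ by translation and dilation. Given a constant matrix $\Ahom$, we say that $\B$ is \emph{$\ep$-close to $\Ahom$ on $Q$} if there is a field $\A$ with
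\[
\mathsf d_Q(\A,\Ahom)\leq\ep\qquad\text{and}\qquad\fint_{2Q}|\B-\A|\leq\ep .
\]

\subsection{Two lemmas on linear equations}

\begin{lemma}\label{l.step}
There exist an integer $b\geq2$ and $C_0\geq\Lambda^2$, depending only on $(d,\Lambda)$, such that for each $\eta\in(0,1]$ there is $\ep(d,\Lambda,\eta)>0$ with the following properties. Let $\B$ be $\ep$-close to $\Ahom$ on $Q$.
\begin{enumerate}
\item[(i)] Suppose that $\nabla\cdot(\B\nabla v+\g)=0$ in $2Q$, and that
\[
|f_Q(v)|\leq S,\qquad D_Q(v)\leq4\eta S,\qquad\|\g\|_{\frac74Q}\leq\ep S .
\]
Then, for every child $Q'$ of $Q$,
\begin{equation}\label{e.step}
D_{Q'}(v)\leq\tfrac14\eta S,\quad|f_{Q'}(v)-f_Q(v)|\leq C_0\eta S,\quad\|\nabla v\|_{2Q'}\leq C_0S,
\end{equation}
and, for $Q''\in\{Q,Q'\}$,
\begin{equation}\label{e.energy}
\Big|\fint_{Q''}\nabla v\cdot\B\nabla v-f_{Q''}(v)\cdot\Ahom f_{Q''}(v)\Big|\leq C_0\eta S^2 .
\end{equation}
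\item[(ii)] If $\nabla\cdot\B\nabla v=0$ in $2Q$ and $v=\xi\cdot x$ on $\partial(2Q)$, then
\[
|f_Q(v)-\xi|+D_Q(v)\leq\tfrac12\eta|\xi| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that $Q=\cu$ and $S=1$. Since $2Q'\subseteq\frac32Q$, the last inequality in \eqref{e.step} follows from the Caccioppoli inequality. For the others we argue by compactness. Consider data $(\A_k,\B_k,\Ahom_k,v_k,\g_k)$ as in (i), with $\ep_k\to0$. Along a subsequence, $\Ahom_k\to\Ahom$, so that $\A_k$ $H$-converges to $\Ahom$.

The solution in $H^1_0(\frac74Q)$ of the equation for $v_k$ tends to zero in $H^1$. After subtracting it, we may suppose that $\nabla\cdot\B_k\nabla v_k=0$ in $\frac74Q$. By the Caccioppoli and Meyers estimates, a subsequence of $v_k$ converges modulo constants to some $\overline v$, weakly in $W^{1,2+\delta}_{\rm loc}(\frac74Q)$, for some $\delta>0$. In particular, $(\B_k-\A_k)\nabla v_k\to0$ in $L^2_{\rm loc}$. By $H$-convergence, $\B_k\nabla v_k\rightharpoonup\Ahom\nabla\overline v$ and $\nabla\cdot\Ahom\nabla\overline v=0$. By the div-curl lemma and the higher integrability, $\nabla v_k\cdot\B_k\nabla v_k\rightharpoonup\nabla\overline v\cdot\Ahom\nabla\overline v$ weakly in $L^1_{\rm loc}$.

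Interior estimates for constant coefficients give $|\nabla\overline v-f_Q(\overline v)|+|\nabla^2\overline v|\leq C\eta$ in $\frac32Q$. Hence $D_{Q'}(\overline v)\leq C\eta/b$ and $|f_{Q'}(\overline v)-f_Q(\overline v)|\leq C\eta$, and the left side of \eqref{e.energy} has a limit which is at most $C\eta^2$. We choose $b$, and then $C_0$, so large that all the required inequalities are strict in the limit. They then hold for large $k$, which proves (i).

For (ii), normalize $|\xi|=1$. The functions $v_k$ are now bounded in $H^1(2Q)$. The same argument shows that any weak limit is $\Ahom$-harmonic with affine boundary values, and hence is affine.
\end{proof}

From now on $C_0\eta\leq\frac12$, and $\ep$ is given by the lemma. We say that $v$ is \emph{flat} on $Q$ if $f_Q(v)\neq0$ and $D_Q(v)\leq\eta|f_Q(v)|$. We say that it is \emph{nearly flat} if the same holds with $4\eta$ in place of $\eta$. We record two consequences, of \eqref{e.step} with $S=|f_Q(v)|$ and of \eqref{e.c0} respectively.
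\begin{enumerate}
\item[(F1)] Let $\nabla\cdot(\B\nabla v+\g)=0$ in $2Q$, where $\B$ is $\ep$-close to $\Ahom$ on $Q$. If $v$ is nearly flat on $Q$ and $\|\g\|_{\frac74Q}\leq\ep|f_Q(v)|$, then $v$ is flat on every child $Q'$, and
\[
|f_{Q'}(v)-f_Q(v)|\leq C_0\eta|f_Q(v)|,\qquad\|\nabla v\|_{2Q'}\leq C_0|f_Q(v)| .
\]
\item[(F2)] If $v$ is flat on $Q$ and $\|\nabla v'\|_{2Q}\leq c_0\eta|f_Q(v)|$, then $v-v'$ is nearly flat on $Q$ and $|f_Q(v')|\leq\frac12|f_Q(v)|$.
\end{enumerate}

Property (F1) allows the slope to grow geometrically along a chain of cubes. The next lemma shows that this rarely happens. Fix a cube $Q_0$ whose side is a power of $b$, choose $x$ uniformly in $Q_0$, and let $Q_k=Q_k(x)$ be the descendant of generation $k$ which contains $x$. We write $\Px$ and $\Ex$ for probability and expectation with respect to $x$. Stopping times refer to the filtration generated by $(Q_k)$.

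\begin{lemma}\label{l.martingale}
Let $q\geq1$ and $\eta\leq\eta_0(d,\Lambda,q)$. Let $\sigma$ be a bounded stopping time such that $\B$ is $\ep$-close to $\Ahom$ on $Q_k$ whenever $k<\sigma$. Let $\nabla\cdot(\B\nabla v+\g)=0$ in $2Q_0$, write $f_k:=f_{Q_k}(v)$, and suppose that $|f_0|\leq S$ and $D_{Q_0}(v)\leq\eta S$, with $S>0$. Then, with $C=C(d,\Lambda,q)$,
\begin{equation}\label{e.moment}
\Ex\max_{k\leq\sigma}|f_k|^q\leq CS^q+C\ep^{-q}\,\Ex\max_{k<\sigma}\|\g\|^q_{\frac74Q_k}.
\end{equation}
If $\g=0$, then also
\begin{equation}\label{e.deviation}
\Ex\max_{k\leq\sigma}|f_k-f_0|^q\leq C\eta^{1/4}S^q .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} For $\lambda\geq S$, let $T_\lambda$ be the first $k$ for which $k=\sigma$, or $|f_k|>\lambda$, or $\|\g\|_{\frac74Q_k}>\ep\lambda$. By induction, Lemma~\ref{l.step}(i) applies on $Q_k$, with $\lambda$ in place of $S$, for every $k<T_\lambda$. In particular, $|f_{T_\lambda}|\leq2\lambda$. We claim that every stopping time $T\leq T_\lambda$ satisfies
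\begin{equation}\label{e.variation}
\Ex\big[\,|f_{T_\lambda}-f_T|^2\bigm|Q_T\big]\leq C\eta\lambda^2 .
\end{equation}
The event $\{T_\lambda=0\}$ does not depend on $x$, so we may assume that $T_\lambda\geq1$. Both $f_k$ and $e_k:=\fint_{Q_k}\nabla v\cdot\B\nabla v$ are martingales. By \eqref{e.energy}, $|e_k-f_k\cdot\Ahom f_k|\leq C_0\eta\lambda^2$ for all $k\leq T_\lambda$. Optional stopping therefore gives
\begin{align*}
\Ex\big[(f_{T_\lambda}-f_T)\cdot\Ahom(f_{T_\lambda}-f_T)\bigm|Q_T\big]
&=\Ex\big[f_{T_\lambda}\cdot\Ahom f_{T_\lambda}-f_T\cdot\Ahom f_T\bigm|Q_T\big]\\
&\leq\Ex\big[e_{T_\lambda}-e_T\bigm|Q_T\big]+2C_0\eta\lambda^2=2C_0\eta\lambda^2 .
\end{align*}
This proves \eqref{e.variation}.

\smallskip
\emph{Step 2.} Set $f^*:=\max_{k\leq\sigma}|f_k|$ and $g^*:=\max_{k<\sigma}\|\g\|_{\frac74Q_k}$. If $f^*>3\lambda$ and $g^*\leq\ep\lambda$, then $\lambda<|f_{T_\lambda}|\leq2\lambda$ and $|f_{T_{3\lambda}}|>3\lambda$. We apply \eqref{e.variation} with $3\lambda$ in place of $\lambda$ and with $T=T_\lambda$. By Chebyshev's inequality,
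\[
\Px[f^*>3\lambda]\leq C\eta\,\Px[f^*>\lambda]+\Px[g^*>\ep\lambda]\qquad\text{for all }\lambda\geq S .
\]
Integrating against $q\lambda^{q-1}\,d\lambda$ gives \eqref{e.moment} as soon as $C\eta3^q\leq\frac12$. We choose $\eta_0$ so that this also holds with $2q$ in place of $q$.

Let $\g=0$. If $|f_k-f_0|$ exceeds $\eta^{1/4}S$ for some $k\leq\sigma$, then it does so for some $k\leq T_{2S}$. By \eqref{e.variation} and Doob's inequality, this has probability at most $C\eta^{1/2}$. The Cauchy--Schwarz inequality and \eqref{e.moment} with exponent $2q$ now give \eqref{e.deviation}.
\end{proof}

\subsection{Trapping solutions near a corrector}

\begin{proof}[Proof of Proposition~\ref{p.stability}]
Write $w:=w_{p_0}$ and $\A(x):=D_p\a(\nabla w(x),x)$. This field is stationary and ergodic. Let $\Ahom$ be its homogenized matrix. The difference of two solutions $u_1,u_2$ solves the linear equation with coefficients
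\[
\B[u_1,u_2](x):=\int_0^1D_p\a\big(s\nabla u_1(x)+(1-s)\nabla u_2(x),x\big)\,ds .
\]
If $u_1,\ldots,u_4$ are solutions in $2Q$, then $v:=(u_1-u_2)-(u_3-u_4)$ satisfies
\begin{equation}\label{e.second}
\nabla\cdot\big(\B[u_1,u_2]\nabla v+\g\big)=0,\qquad \g:=\big(\B[u_1,u_2]-\B[u_3,u_4]\big)\nabla(u_3-u_4).
\end{equation}
Under \eqref{e.holder}, the bounded map $D_p\a(\cdot,x)$ is H\"older continuous with every exponent $\gamma\leq\alpha$. H\"older's inequality and the Meyers estimate for $u_3-u_4$ then give, for some $\gamma(d,\Lambda,\alpha)\in(0,1]$ and $C(d,\Lambda,\alpha,H)$,
\begin{equation}\label{e.forcing}
\|\g\|_{\frac74Q}\leq C\big(\|\nabla u_1-\nabla u_3\|_{2Q}+\|\nabla u_2-\nabla u_4\|_{2Q}\big)^\gamma\|\nabla u_3-\nabla u_4\|_{2Q}.
\end{equation}
If \eqref{e.holder} is not assumed, we set $\gamma:=1$ and omit Steps 3 and 5.

Put $q:=2d/\gamma$. We first choose $\eta$ small, depending on $(d,\Lambda,\gamma)$. This fixes $\ep$. We then choose a small $t>0$. Constants below may depend on $\gamma$, but never on $t$ or on the integers $m,n$.

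\smallskip
\emph{Step 1. Good cubes.} For $\kappa>0$, let
\[
\omega_\kappa(x):=\sup_{|\xi|\leq\kappa}|D_p\a(\nabla w(x)+\xi,x)-\A(x)| .
\]
By the $C^1$ hypothesis and dominated convergence, we may fix $\kappa$ with $\E\int_\cu\omega_\kappa\leq\ep/4$. Under \eqref{e.holder}, we take $\kappa=(\ep/(4H))^{1/\alpha}$. Call a cube $Q$ \emph{good} if $\mathsf d_Q(\A,\Ahom)\leq\ep$ and $\fint_{2Q}\omega_\kappa\leq\ep/2$.

We require $5C_0t\leq\kappa(\ep/(8\Lambda))^{1/2}$. We have $|\B[u_1,u_2]-\A|\leq\omega_\kappa$ wherever both $|\nabla u_i-\nabla w|\leq\kappa$, and $|\B[u_1,u_2]-\A|\leq2\Lambda$ elsewhere. By Chebyshev's inequality,
\begin{equation}\label{e.close}
\begin{gathered}
\text{if $Q$ is good and $\|\nabla u_i-\nabla w\|_{2Q}\leq5C_0t$ for $i=1,2$,}\\
\text{then $\B[u_1,u_2]$ is $\ep$-close to $\Ahom$ on $Q$.}
\end{gathered}
\end{equation}
By (Q3) and the ergodic theorem, almost surely every sufficiently large cube containing $\cu$ is good. For $z\in\Zd$, let $\mathcal G(z)$ be the event that every cube of side at least $b^m$ containing $z+\cu$ is good. We fix $m$ so that $\P[\mathcal G(z)]\geq\frac34$.

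\smallskip
\emph{Step 2. A ball of solutions.} Let $n\geq m$ and $Q_0:=[0,b^n)^d$. In Steps 2--5 we fix a realization for which $Q_0$ is good. For $|p|\leq t$, let $u_p$ be the solution in $2Q_0$ with boundary values $w+p\cdot x$. Then $u_0=w$ and $\|\nabla u_p-\nabla u_{p'}\|_{2Q_0}\leq\Lambda^2|p-p'|$. Set
\[
F_k(p):=f_{Q_k}(u_p-w).
\]
This is a Lipschitz function of $p$, and $F_k(0)=0$. By \eqref{e.close} and Lemma~\ref{l.step}(ii), $u_p-u_{p'}$ is flat on $Q_0$ for $p\neq p'$, and
\begin{equation}\label{e.top}
|F_0(p)-F_0(p')-(p-p')|\leq\tfrac12\eta|p-p'| .
\end{equation}
Let $\sigma$ be the first $k$ for which $k=n-m$, or $Q_k$ is not good, or the inequality
\begin{equation}\label{e.wall}
\sup_{|p|\leq t}|F_k(p)-p|\leq t/2
\end{equation}
fails. We claim that, for all $k\leq\sigma$ and $p\neq p'$, the function $u_p-u_{p'}$ is flat on $Q_k$ and
\begin{equation}\label{e.familyenergy}
\|\nabla u_p-\nabla u_{p'}\|_{2Q_k}\leq C_0\max\Big\{|p-p'|,\ \max_{i<k}|F_i(p)-F_i(p')|\Big\}.
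\end{equation}
This holds for $k=0$. If it holds for some $k\leq\sigma$, then taking $p'=0$ gives
\begin{equation}\label{e.familysmall}
\|\nabla u_p-\nabla w\|_{2Q_k}\leq2C_0t .
\end{equation}
If moreover $k<\sigma$, then \eqref{e.close} and (F1) give the claim for $k+1$.

We may therefore apply Lemma~\ref{l.martingale} to $u_p-u_{p'}$, with $S=2|p-p'|$. Together with \eqref{e.top}, it yields
\begin{equation}\label{e.kolm}
\Ex\max_{k\leq\sigma}|F_k(p)-F_k(p')-(p-p')|^q\leq C\eta^{1/4}|p-p'|^q .
\end{equation}
The stopping time is the same for all $p$ and $p'$, and $q>d$. Kolmogorov's continuity criterion, applied to the process $p\mapsto(F_{k\wedge\sigma}(p)-p)_k$ with the supremum norm, gives
\[
\Ex\sup_{|p|\leq t}\max_{k\leq\sigma}|F_k(p)-p|^q\leq C\eta^{1/4}t^q .
\]
If $\eta$ is small, then \eqref{e.wall} holds for all $k\leq\sigma$ with $\Px$-probability at least $\frac78$.

\smallskip
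\emph{Step 3. The slopes are bi-Lipschitz under \eqref{e.holder}.} We apply \eqref{e.second} to the four solutions $u_{p+h},u_p,u_{p'+h},u_{p'}$, with all indices in the ball of radius $t$. The resulting function $v$ vanishes on $\partial(2Q_0)$. The energy estimate, H\"older's inequality and the global Meyers estimate for $u_{p'+h}-u_{p'}$ give $\|\nabla v\|_{2Q_0}\leq C'|p-p'|^\gamma|h|$. Here and below $C'=C'(d,\Lambda,\alpha,H)$.

By \eqref{e.familyenergy} and \eqref{e.moment} with exponent $2q$,
\[
\Ex\max_{k\leq\sigma}\|\nabla u_p-\nabla u_{p'}\|_{2Q_k}^{2q}\leq C|p-p'|^{2q}.
\]
Hence \eqref{e.forcing} and H\"older's inequality give $\Ex\max_{k<\sigma}\|\g\|^q_{\frac74Q_k}\leq C'|p-p'|^{\gamma q}|h|^q$. Applying \eqref{e.moment} to $v$, with $S=C'|p-p'|^\gamma|h|$, we obtain
\[
\Ex\max_{k\leq\sigma}\big|F_k(p+h)-F_k(p)-F_k(p'+h)+F_k(p')\big|^q\leq C'|p-p'|^{\gamma q}|h|^q .
\]
There are only finitely many chains of cubes, so this shows that $F_k$ is $C^{1,\gamma}$ in the open ball for each chain and each $k\leq\sigma$. Letting $h\to0$, and using Kolmogorov's criterion with $\gamma q>d$, we get
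\[
\Ex\sup_{|p|<t}\max_{k\leq\sigma}|\nabla F_k(p)-\nabla F_k(0)|^q\leq C't^{\gamma q}.
\]
By \eqref{e.kolm}, we also have $\Ex\max_{k\leq\sigma}|\nabla F_k(0)-\mathrm{Id}|^q\leq C\eta^{1/4}$. If $\eta$ and then $t$ are small, it follows that, with $\Px$-probability at least $\frac78$,
\begin{equation}\label{e.bilip}
|F_k(p)-F_k(p')-(p-p')|\leq\tfrac12|p-p'|\quad\text{for all $p,p'$ and all $k\leq\sigma$.}
\end{equation}

\smallskip
\emph{Step 4. The degree argument.} Call $z\in Q_0\cap\Zd$ \emph{favorable} if $\mathcal G(z)$ holds and the chain $Q_k=Q_k(z)$ avoids the exceptional events of Steps 2 and 3. Fix such a point. Then $\sigma=n-m$. For all $k\leq n-m$, the cube $Q_k$ is good and \eqref{e.wall} holds.

Let $0\leq j\leq n-m$, and let $u$ be any solution in $2Q_j$ with
\begin{equation}\label{e.start}
\|\nabla u-\nabla w\|_{2Q_j}\leq\tfrac12c_0\eta t .
\end{equation}
We prove by induction that, for $j\leq k\leq n-m$:
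\begin{enumerate}
\item[(a)] $\|\nabla u-\nabla w\|_{2Q_k}\leq5C_0t$;
\item[(b)] $u_p-u$ is nearly flat on $Q_k$ whenever $|p|=t$;
\item[(c)] the map $p\mapsto f_{Q_k}(u_p-u)$, from $\{|p|=t\}$ to $\Rd\setminus\{0\}$, has degree one.
\end{enumerate}
By \eqref{e.wall}, $F_j$ has degree one on the sphere and $|F_j|\geq t/2$ there. So the case $k=j$ follows from (F2), with $v=u_p-w$ and $v'=u-w$.

Assume (a)--(c) for some $k<n-m$. The map in (c) is $F_k-f_{Q_k}(u-w)$, and $|F_k|\leq3t/2$. Since its degree is nonzero, $|f_{Q_k}(u-w)|\leq3t/2$. Hence $|f_{Q_k}(u_p-u)|\leq3t$. By (a), \eqref{e.familysmall} and \eqref{e.close}, we may apply (F1) to $u_p-u$. This gives (b) for $k+1$. The slope changes by at most half of its length, so the degree is unchanged, which gives (c). Finally, $\|\nabla u_p-\nabla u\|_{2Q_{k+1}}\leq3C_0t$, and (a) follows from \eqref{e.familysmall}.

\smallskip
\emph{Step 5. Differences of solutions under \eqref{e.holder}.} Let $u,u'$ both satisfy \eqref{e.start}, and put $\delta:=\|\nabla u-\nabla u'\|_{2Q_j}$. We claim that
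\begin{equation}\label{e.diffcube}
\|\nabla u-\nabla u'\|_{2Q_k}\leq C\eta^{-1}\delta\qquad\text{for } j\leq k\leq n-m .
\end{equation}
Fix $l\in[j,n-m]$. By (c), there are $p,p'$ in the open ball of radius $t$ with
\begin{equation}\label{e.match}
f_{Q_l}(u_p-u)=f_{Q_l}(u_{p'}-u')=0 .
\end{equation}
By (F1), $u_p-u$ is flat on none of the cubes $Q_j,\ldots,Q_l$. On each of them we may therefore use \eqref{e.step} with $S=\eta^{-1}D_{Q_k}(u_p-u)$, which shows that the excess is divided by at least four at each step. The same applies to $u_{p'}-u'$. Thus
\[
\|\nabla u_p-\nabla u\|_{2Q_k}+\|\nabla u_{p'}-\nabla u'\|_{2Q_k}\leq C\eta^{-1}t\,4^{j-k}\qquad\text{for } j\leq k\leq l .
\]
Consider $v:=(u-u')-(u_p-u_{p'})$. By \eqref{e.forcing}, \eqref{e.familyenergy} and \eqref{e.bilip}, the field $\g$ in \eqref{e.second} satisfies
\begin{equation}\label{e.decay}
\|\g\|_{\frac74Q_k}\leq C't^\gamma4^{\gamma(j-k)}|p-p'|\qquad\text{for } j\leq k\leq l .
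\end{equation}
We may assume that $1-C_0\eta\geq4^{-\gamma}$ and $C't^\gamma\leq\ep/4$.

Suppose that $\delta<\frac12c_0\eta|p-p'|$. By \eqref{e.bilip} and (F2), $v$ is nearly flat on $Q_j$ and $|f_{Q_j}(v)|\geq\frac14|p-p'|$. By (F1), \eqref{e.decay} and induction, $v$ remains nearly flat, and $|f_{Q_k}(v)|\geq\frac14\,4^{\gamma(j-k)}|p-p'|$ for $j\leq k\leq l$. But $f_{Q_l}(v)=0$ by \eqref{e.match}, a contradiction.

Hence $|p-p'|\leq2\delta/(c_0\eta)$. By \eqref{e.match} and \eqref{e.bilip},
\[
|f_{Q_l}(u-u')|=|F_l(p)-F_l(p')|\leq S:=3\delta/(c_0\eta).
\]
This holds for every $l$, and $D_{Q_j}(u-u')\leq\eta S$ by \eqref{e.c0}. Iterating \eqref{e.step} for $u-u'$ with this fixed $S$ gives \eqref{e.diffcube}.

\smallskip
\emph{Step 6. Conclusion.} Constants may now depend on $\eta$. If $Q_k(z)$ has side $\ell$, then $B_{\ell/2}(z)\subseteq2Q_k(z)\subseteq B_{2\sqrt d\,\ell}(z)$. So Steps 4 and 5 show that every favorable point $z$ has the following property, which we call $\mathcal H_n(z)$. Whenever $Cb^m\leq r\leq R\leq b^n$, every solution in $B_R(z)$ satisfies
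\[
\|\nabla u-\nabla w\|_{B_R(z)}\leq ct\quad\Longrightarrow\quad\|\nabla u-\nabla w\|_{B_r(z)}\leq Ct,
\]
and, under \eqref{e.holder}, any two solutions satisfying this hypothesis also satisfy
\[
\|\nabla u-\nabla u'\|_{B_r(z)}\leq C\|\nabla u-\nabla u'\|_{B_R(z)} .
\]

The proportion of $z\in Q_0\cap\Zd$ satisfying $\mathcal H_n(z)$ is at least the proportion satisfying $\mathcal G(z)$, minus $\frac14$. This remains true if $Q_0$ is not good, because then no $\mathcal G(z)$ holds. The property $\mathcal H_n(z)$ does not refer to the cubes, so its probability does not depend on $z$. Taking expectations gives $\P[\mathcal H_n(0)]\geq\frac12$. These events decrease with $n$, so $\P[\bigcap_n\mathcal H_n(0)]\geq\frac12$.

By ergodicity, almost surely some $z\in\Zd$ satisfies $\mathcal H_n(z)$ for every $n$. Set $\Y:=2|z|+Cb^m$. If $r\geq\Y$ and $R\geq4r$, then $B_{R/2}(z)\subseteq B_R$ and $B_r\subseteq B_{2r}(z)$. So the same estimates hold for balls centered at the origin, with different constants $c$ and $C$. The case $R<4r$ is trivial. It remains to choose $t$ so small that $Ct\leq\tau$, and to set $t_0:=ct$.
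\end{proof}

\section{The planar case: proof of Theorem~\ref{t.plane}}\label{s.plane}

Let $d=2$ and $\xi^\perp:=(-\xi_2,\xi_1)$. A solution $u$ in a disc has a stream function $u^*$, with $\nabla u^*=\a(\nabla u,x)^\perp$. Put $\Phi_u:=(u,u^*)$. For two solutions,
\[
\det\nabla(\Phi_u-\Phi_v)=(\nabla u-\nabla v)\cdot(\a(\nabla u,x)-\a(\nabla v,x)),
\]
so $\Phi_u-\Phi_v$ is $K(\Lambda)$-quasiregular. We use three classical facts~\cite{AIM}.
\begin{itemize}
\item A $K$-quasiregular map satisfies an interior H\"older estimate in terms of the $L^2$ norm of its gradient.
\item A nonconstant quasiregular map is open and discrete, with positive local degree. So a value at which its degree is one has exactly one preimage.
\item A $K$-quasiconformal homeomorphism of the plane is quasisymmetric, with a modulus depending only on $K$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t.plane}]
Let $\P$ be stationary and ergodic. Set $\rho:=LM$, where $L(\Lambda)$ is chosen in Step 2.

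\smallskip
\emph{Step 1. A circle of correctors.} Parametrize the circle $\{|p|=\rho\}$ by the angle. By \eqref{e.corr}, the map $p\mapsto\nabla w_p-\nabla w_0$ has norm at most $C\rho$ in
\[
H^1\big(S^1;L^2(\Omega\times\cu)\big)=L^2\big(\Omega\times\cu;H^1(S^1)\big).
\]
Since $H^1(S^1)$ embeds in $C^{0,1/2}(S^1)$, there are versions of the correctors and a stationary field $G_0$, with $\E\int_\cu G_0^2\leq C\rho^2$, such that
\begin{equation}\label{e.envelope}
|\nabla w_p-\nabla w_0|\leq G_0,\qquad|\nabla w_p-\nabla w_{p'}|\leq G_0\,(|p-p'|/\rho)^{1/2}
\end{equation}
for all $p,p'$ on the circle. By density and the ergodic theorem for $G_0^2$, almost surely all these $w_p$ are entire solutions, and (Q1) holds uniformly on the circle.

Put $\Psi_p:=\Phi_{w_p}-\Phi_{w_0}$, normalized by $\Psi_p(0)=0$. By the H\"older estimate, $\Psi_p(x)$ is continuous in $(p,x)$. As $R\to\infty$, the maps $R^{-1}\Psi_p(R\,\cdot)$ converge, locally uniformly and uniformly in $p$, to
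\[
\ell_p(x):=\big(p\cdot x,\ q^\perp\cdot x\big),\qquad q:=\ahom(p)-\ahom(0).
\]
Since $\det\ell_p=p\cdot q\geq c\rho^2$, the map $\Psi_p$ has degree one at every value on large discs. It is therefore a quasiconformal homeomorphism of the plane. Also, $|\ell_p(e_1)|\geq c\rho$.

For $x\neq y$, the loop $p\mapsto\Psi_p(y)-\Psi_p(x)$ avoids the origin. Its winding number does not depend on $(x,y)$, so it equals that of $p\mapsto\ell_p(e_1)=(p_1,-q_2)$. If $p_1=0$, then $p_2q_2>0$. So we may deform $q$ linearly into $p$ without meeting the origin, and the winding number is $-1$.

\smallskip
\emph{Step 2. Domination.} Suppose that $R>0$ satisfies
\begin{equation}\label{e.admissible}
\|\nabla w_0\|_{B_R}\leq CM\qquad\text{and}\qquad\min_{|p|=\rho}|\Psi_p(2Re_1)|\geq c\rho R .
\end{equation}
Let $u$ be a solution in $B_R$ with $\|\nabla u\|_{B_R}\leq M$, and put $U:=\Phi_u-\Phi_{w_0}$. The oscillation of $U$ on $\overline B_{3R/4}$ is at most $CMR$. By quasisymmetry, $|\Psi_p(y)-\Psi_p(x)|\geq c\rho R$ whenever $x,y\in B_R$ and $|x-y|\geq R/4$. None of these constants depends on $L$. We fix $L$ so large that
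\begin{equation}\label{e.rouche}
|U(y)-U(x)|<|\Psi_p(y)-\Psi_p(x)|\quad\text{if } x,y\in\overline B_{3R/4},\ |x-y|\geq R/4 .
\end{equation}

The map $\Theta_p:=\Psi_p-U=\Phi_{w_p}-\Phi_u$ is quasiregular. For $x\in B_{R/2}$, \eqref{e.rouche} shows that its degree on $B_{3R/4}$ at the value $\Theta_p(x)$ is one. Hence $\Theta_p$ is injective on $B_{R/2}$. The winding number of $p\mapsto\Theta_p(y)-\Theta_p(x)$ is thus the same for all distinct $x,y\in B_{R/2}$. By \eqref{e.rouche} and Step 1, it equals $-1$. In other words, the loop $p\mapsto\Psi_p(y)-\Psi_p(x)$ winds around the point $U(y)-U(x)$. Therefore
\[
|U(y)-U(x)|\leq\max_{|p|=\rho}|\Psi_p(y)-\Psi_p(x)|\qquad\text{for all }x,y\in B_{R/2}.
\]
The maximum is a supremum over a countable dense set of $p$. By \eqref{e.envelope}, it is at most $C\int_{[x,y]}G_0$ when $x,y$ lie on almost every line parallel to an axis. Consequently,
\begin{equation}\label{e.domination}
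|\nabla u|\leq G:=|\nabla w_0|+CG_0\quad\text{a.e.\ in } B_{R/2}.
\end{equation}
The field $G$ is stationary and $\E\int_\cu G^2\leq CM^2$.

\smallskip
\emph{Step 3. Conclusion.} Almost surely, \eqref{e.admissible} holds for all large $R$, and $\|G\|_{B_r}\leq CM$ for all large $r$. So (ii) follows from \eqref{e.domination}.

For (i), rescale $B_1$ to $B_{1/2}$, extend $\a$ periodically from $[-\frac12,\frac12)^2$, and let $\P$ be the Dirac mass at the resulting field. Then $\Psi_p-\ell_p$ is periodic, so $\Psi_p(e_1)=\ell_p(e_1)$. Together with \eqref{e.corr}, this gives \eqref{e.admissible} for $R=\frac12$. Now (i) is \eqref{e.domination}.
\end{proof}

\section{A counterexample: proof of Theorem~\ref{t.counter}}\label{s.counter}

Throughout this section $d\geq10$ and $e:=e_d$.

\subsection{A monotone family of div-curl pairs}

\begin{lemma}\label{l.family}
There is a constant $L\geq3$ with the following property. For every large $n$, there exist a finite set $\Sigma$ and smooth $\Zd$-periodic vector fields $(p_s,q_s)_{s\in\Sigma}$ such that $p_s=\nabla u_s$ is a gradient, $\nabla\cdot q_s=0$, and the following hold.
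\begin{enumerate}
\item[(a)] At every point, and for all $s\neq s'$,
\begin{equation}\label{e.cone}
|p_s-p_{s'}|^2+|q_s-q_{s'}|^2<L\,(p_s-p_{s'})\cdot(q_s-q_{s'}).
\end{equation}
\item[(b)] At every point, $|p_s-q_s|<L$ and $\dist(p_s,\R e)<2n^{2/3}$.
\item[(c)] The fields $p_s$ and $q_s$ have the same mean, of length at most $2$.
\item[(d)] The set $\{x\in\cu:\max_s|p_s(x)|>n\}$ has measure at least $1-Ln^{-1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. Splittings.} A \emph{state} is a family of vectors $Z=(p_s,q_s)_{s\in\Sigma}$. A \emph{splitting} of $Z$ with unit normal $\nu$ is a finite convex combination $Z=\sum_l\lambda_lZ^l$ such that $p_s^l-p_s\in\R\nu$ and $(q^l_s-q_s)\cdot\nu=0$ for all $s$ and $l$. Let $\mathcal U$ be the open set of states satisfying (a) and (b).

On the affine space spanned by a splitting, the right side of \eqref{e.cone} is affine and the left side is convex. The conditions in (b) are convex. So any of these inequalities which holds for all the $Z^l$ holds on their convex hull.

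Splittings are realized in the usual way. Suppose that all $Z^l$ lie in $\mathcal U$, and that our fields are equal to $Z$ on a bounded open set $V$. By mollifying a step function, choose a smooth $1$-periodic function $h=(h^p_s\nu,h^q_s)_s$ of mean zero such that $Z+h$ lies in the convex hull of the $Z^l$, and equals $Z^l$ on an open set of proportion nearly $\lambda_l$. Let $H^p_s,H^q_s$ be periodic primitives of $h^p_s,h^q_s$. Let $\chi\in C_c^\infty(V;[0,1])$ be equal to one on an open set which fills most of $V$. For small $\mu>0$, add to $p_s$ and to $q_s$, respectively,
\[
\nabla\big(\mu\chi H_s^p(x\cdot\nu/\mu)\big)
\quad\text{and}\quad
\nabla\cdot\big(\mu\chi\,(H_s^q\otimes\nu-\nu\otimes H_s^q)(x\cdot\nu/\mu)\big).
\]
The second field is divergence free because the matrix is skew-symmetric. Both are compactly supported and have mean zero. The new state is $Z+\chi h+O(\mu)$, which lies in $\mathcal U$ for small $\mu$. It equals $Z^l$ on an open subset of $V$ whose measure is as close to $\lambda_l|V|$ as we wish.

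By iteration, starting from $V=(0,1)^d$ and extending periodically, we can realize any finite tree of splittings whose leaves lie in $\mathcal U$. It remains to construct a suitable tree. We describe it as a random sequence of states.

\smallskip
\emph{Step 2. Parameters.} Let $k$ be a large absolute integer, fixed in Step 4. Set
\begin{gather*}
m:=k^2,\qquad N:=k^3,\qquad\lambda:=\frac1{4mN},\qquad S:=40N,\qquad R:=32S,\\
\ep_1:=\frac1{m^4-1},\qquad\ep_2:=\frac1{N^4-1}.
\end{gather*}
Then, as $k\to\infty$,
\begin{equation}\label{e.small}
\ep_1R^2\to0,\qquad\ep_2m^2R^2\to0,\qquad\ep_2\lambda^{-2}\to0 .
\end{equation}
Let $I:=\{0,\ldots,m-1\}^4$ and $J:=\{0,\ldots,N-1\}^4$. For $\beta\in J$, put
\[
c_\beta:=\big(10\beta,\ (S^2-100|\beta|^2)^{1/2}\big)\in\R^5 .
\]
Then $|c_\beta|=S$ and $10|\beta-\beta'|\leq|c_\beta-c_{\beta'}|\leq20|\beta-\beta'|$. Choose a linear isometry $O_\beta$ from $\R^4$ onto $c_\beta^\perp\subseteq\R^5$.

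Let $\Sigma:=(I\times J)^n$. For $s=(\alpha_g,\beta_g)_{g\leq n}$, define $x_g(s)\in[0,1]^4$ and $y_g(s)\in\R^5$ by $x_{n+1}:=0$ and
\[
x_g:=\frac{\alpha_g}m+\lambda(2\beta_g+x_{g+1}),\qquad y_g:=c_{\beta_g}+(1-\lambda^2)^{1/2}O_{\beta_g}x_{g+1}.
\]
For fixed $(\alpha_g,\beta_g)$, the map $x_{g+1}\mapsto(x_g,y_g)$ is an affine isometry. We have $S^2\leq|y_g|^2\leq S^2+4$. Writing $\Delta$ for the difference between the values at two indices, we also have
\begin{equation}\label{e.separation}
\begin{aligned}
\Delta\alpha_g\neq0\ &\Longrightarrow\ |\Delta x_g|\geq1/(2m),\\
\Delta\alpha_g=0\ &\Longrightarrow\ |\Delta x_g|\geq\lambda|\Delta\beta_g|\ \text{ and }\ |\Delta y_g|\leq24\lambda^{-1}|\Delta x_g|,\\
\Delta\beta_g\neq0\ &\Longrightarrow\ |\Delta y_g|\geq6 .
\end{aligned}
\end{equation}
In particular, $x_g$ determines $(\alpha_i,\beta_i)$ for all $i\geq g$.

\smallskip
\emph{Step 3. The tournament.} There are $n$ rounds. At the start of round $g$, the \emph{live} indices are those whose first $g-1$ entries agree with the entries drawn so far. They satisfy
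\begin{equation}\label{e.live}
p_s=q_s=z+Tx_g(s),
\end{equation}
where $z\cdot e=(g-1)R$ and $T:\R^4\to e^\perp$ is a linear isometry. Both $z$ and $T$ are independent of $s$. Initially all indices are live and $z=0$. Indices which are no longer live never move again.

Since $d-1\geq9$, we may choose a linear isometry $T':\R^5\to e^\perp$ whose range is orthogonal to that of $T$. Round $g$ consists of the following moves.
\begin{enumerate}
\item[(1)] Draw $\alpha$ uniformly from $I$. For live $s$, add $Re$ to $p_s$ if $\alpha_g=\alpha$. Otherwise add $-\ep_1Re$ to $p_s$, and eliminate $s$ with \emph{type} $\mathrm A_g$.
\item[(2)] For $i=1,\ldots,5$ in turn, draw a uniform sign $\pm$, and add $\pm(y_g(s))_i\,T'e_i$ to $p_s$ for every remaining live $s$. We absorb these signs into $T'$, so the total increment is $T'y_g(s)$.
\item[(3)] Draw $\beta$ uniformly from $J$. For remaining live $s$, add $T'y_g(s)+Re$ to $q_s$ if $\beta_g=\beta$. Otherwise add $-\ep_2(T'y_g(s)+Re)$ to $q_s$, and eliminate $s$ with type $\mathrm B_g$.
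\end{enumerate}
Every increment has mean zero. Move (1) is a splitting with normal $e$. Move (2) consists of five splittings, with normals $T'e_i$. Move (3) is a splitting whose normal is any unit vector in the range of $T$. The survivors satisfy $p_s=q_s=z+Tx_g+T'y_g+Re$. This has the form \eqref{e.live} for $g+1$, by the isometry property in Step 2.

In coordinates centered at $z$ and adapted to $(T,T',e)$, the eliminated indices are at
\[
\begin{aligned}
\mathrm A_g:&\quad p=(x_g,0,-\ep_1R),&&q=(x_g,0,0),\\
\mathrm B_g:&\quad p=(x_g,y_g,R),&&q=(x_g,-\ep_2y_g,-\ep_2R).
\end{aligned}
\]
Exactly one index survives all $n$ rounds, and it has $p\cdot e=nR$. We assign it type $\mathrm A_{n+1}$, with $\ep_1$ replaced by $0$.

\smallskip
\emph{Step 4. Monotonicity.} We check that every final state satisfies \eqref{e.cone}, with $L$ independent of $n$. We fix $k$ so large that the inequalities below follow from \eqref{e.small}. There are five kinds of pairs.

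\emph{Types $\mathrm A_g,\mathrm A_g$.} Here $\Delta p=\Delta q\neq0$.

\emph{Types $\mathrm B_g,\mathrm B_g$.} By \eqref{e.separation},
\[
\Delta p\cdot\Delta q=|\Delta x_g|^2-\ep_2|\Delta y_g|^2\geq\tfrac12|\Delta x_g|^2>0,
\]
and $|\Delta p|+|\Delta q|\leq C(k)|\Delta x_g|$.

\emph{Types $\mathrm A_g,\mathrm B_g$.} Here $|\Delta p|+|\Delta q|\leq C(k)$, and
\[
\Delta p\cdot\Delta q\geq\frac1{4m^2}-\ep_2\big(S^2+4+2R^2\big)\geq\frac1{8m^2}.
\]

\emph{Types $\mathrm B_g,\mathrm A_{g+1}$.} Again $|\Delta p|+|\Delta q|\leq C(k)$. Let $y$ and $y'$ be the respective values of $y_g$. Then $|y'-y|\geq6$, and
\begin{align*}
\Delta p\cdot\Delta q&\geq(y'-y)\cdot(y'+\ep_2y)-2\ep_1R^2\\
&=\frac{1-\ep_2}2|y'-y|^2+\frac{1+\ep_2}2\big(|y'|^2-|y|^2\big)-2\ep_1R^2\\
&\geq16-20\ep_2-2\ep_1R^2\geq1 .
\end{align*}

\emph{All other pairs.} The indices are eliminated in rounds $g$ and $g+h$, with $h\geq1$. The values of $(p\cdot e,q\cdot e)/R$ are $(g-1-\ep_1,g-1)$ for type $\mathrm A_g$, and $(g,g-1-\ep_2)$ for type $\mathrm B_g$. So, subtracting the earlier index from the later one, both $\Delta p\cdot e$ and $\Delta q\cdot e$ lie in $[hR/4,3hR]$. The two indices were within distance $2$ of each other at the start of round $g$. Each round moves an index by at most $S+2$ in directions orthogonal to $e$. So the components of $\Delta p$ and $\Delta q$ in $e^\perp$ have length at most $2+(h+2)(S+2)\leq4hS$. Hence
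\[
\Delta p\cdot\Delta q\geq h^2\big(R^2/16-16S^2\big)=48h^2S^2,\qquad|\Delta p|+|\Delta q|\leq C(k)h .
\]

This proves \eqref{e.cone} with a constant $L$ depending only on $k$. Clearly $|p_s-q_s|\leq C(k)$ as well. By Step 1, both bounds hold at every node of the tree.

\smallskip
\emph{Step 5. Confinement to a tube.} We prune the tree at the end of the first round in which some live index has $\dist(p_s,\R e)>n^{2/3}$. For large $n$, all nodes of the pruned tree lie in $\mathcal U$.

Condition on all the draws in moves (1) and (3). This determines the final survivor $s$. The component of $p_s$ in $e^\perp$ is then a martingale with respect to the signs, with increments of length at most $S+2$ per round. At the end of each round, all live indices are within distance $2$ of $p_s$. By Doob's inequality, pruning occurs with probability at most $C(k)n^{-1/3}$. Otherwise $|p_s|\geq nR>n$ in the final state.

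We realize the pruned tree as in Step 1. This gives (a), (b) and, after enlarging $L$, also (d). The means are those of the initial state, which gives (c).
\end{proof}

\subsection{Construction of the coefficient field}

\begin{lemma}\label{l.extension}
For large $n$, there is a smooth field $\a_n(p,x)$ which is $\Zd$-periodic in $x$, satisfies \eqref{e.mono} with $\Lambda=2L$, and is such that
\[
\a_n(p_s(x),x)=q_s(x)\ \text{ for all } s,x,\qquad\a_n(p,x)=p\ \text{ if }\dist(p,\R e)\geq4n^{2/3}.
\]
\end{lemma}

\begin{proof}
Fix $x$. Adjoin to the pairs $(p_s(x),q_s(x))$ all pairs $(p,p)$ with $\dist(p,\R e)\geq3n^{2/3}$. By (b), the inequality \eqref{e.cone} holds in this larger set when $n$ is large. It implies that $q-\frac L2p$ is a $\kappa$-Lipschitz function of $p$, where $\kappa:=(L^2/4-1)^{1/2}\leq L/2-1/L$. By Kirszbraun's theorem, the set lies in the graph of a map on $\Rd$ which differs from $\frac L2\mathrm{Id}$ by a $\kappa$-Lipschitz map.

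This class of maps is convex, and it is preserved by mollification with an even kernel. We mollify the extensions associated with the points of a fine net in the torus, and combine them with a smooth partition of unity in $x$. Given $\delta>0$, this produces a smooth periodic field $\widetilde\a$ in the same class. It equals $p$ when $\dist(p,\R e)\geq4n^{2/3}$, and $|\widetilde\a(p_s(x),x)-q_s(x)|\leq\delta$.

By (a) and compactness, there is $r\in(0,1]$ such that $|p_s(x)-p_{s'}(x)|>2r$ for all $x$ and all $s\neq s'$. Take $\psi\in C_c^\infty(B_r)$ with $\psi(0)=1$, and set
\[
\a_n(p,x):=\widetilde\a(p,x)+\sum_{s\in\Sigma}\psi(p-p_s(x))\big(q_s(x)-\widetilde\a(p_s(x),x)\big).
\]
If $\delta$ is small, the sum is $(2L)^{-1}$-Lipschitz in $p$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.counter}]
\emph{Step 1. The medium.} For $j\geq1$, choose $n_j$ so large that the two lemmas apply and $4n_j^{-1/12}\leq8^{-j}$. Put $\ell_j:=n_j^{-3/4}$. Choose distinct primes $P_j$ so large that the fields $p_s$ associated with $n_j$ oscillate by at most $1$ on balls of radius $(j+\sqrt d)/P_j$. Let $\zeta_j$ be independent and uniformly distributed in $(\mathbb Z/P_j\mathbb Z)^d$. With $\mathbf b_n(p,x):=\a_n(p,x)-p$, define
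\[
\a(p,x):=p+\sum_{j\geq1}\ell_j\,\mathbf b_{n_j}\Big(\frac{p-2^{-j}e_1}{\ell_j},\frac{x+\zeta_j}{P_j}\Big).
\]
By the Chinese remainder theorem, $\Zd$ has dense image in the compact group $\prod_j(\mathbb Z/P_j\mathbb Z)^d$. So the law of $\a$ is stationary and ergodic.

The $j$th term is supported in the tube of radius $8^{-j}$ around the line $2^{-j}e_1+\R e$. These tubes are disjoint. The $j$th term is $(\Lambda+1)$-Lipschitz in $p$, so it is bounded by $(\Lambda+1)8^{-j}$. Hence the series converges uniformly, $\a$ is smooth for $p\notin\R e$, and
\[
|\a(p,x)-p|\leq C\dist(p,\R e)^3 .
\]
It follows that $\a(0,x)=0$ and that $\a(\cdot,x)$ is differentiable on $\R e$, with derivative the identity. At every point, the derivative satisfies the bounds corresponding to \eqref{e.mono}. The mean value theorem then gives \eqref{e.mono}. This proves (i).

\smallskip
\emph{Step 2. The solutions.} For each index $s$ of the family associated with $n_j$, let
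\[
u(x):=2^{-j}x_1+\ell_jP_j\,u_s\big((x+\zeta_j)/P_j\big).
\]
Its gradient is $2^{-j}e_1+\ell_jp_s$, which lies in the $j$th tube. Its flux is therefore $2^{-j}e_1+\ell_jq_s$, so $u$ is an entire solution. By (c), the gradient and the flux are periodic with a common mean $\xi$, and $|\xi|\leq1$. Averaging over a period, we obtain
\[
\Lambda^{-1}\fint|\nabla u|^2\leq\fint\nabla u\cdot\a(\nabla u,x)=|\xi|^2\leq1 .
\]

By (d), with probability at least $1-Ln_j^{-1/3}$, the cube $(\zeta_j+\cu)/P_j$ contains a point at which $|p_s|>n_j$ for some $s$. By the choice of $P_j$, the corresponding solution satisfies
\[
|\nabla u|\geq\ell_j(n_j-1)-1\geq j\quad\text{in } B_j .
\]
Since $\sum_jn_j^{-1/3}<\infty$, the Borel--Cantelli lemma gives (ii).
\end{proof}

\end{document}
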